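\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,mathtools,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\tr}{^{\intercal}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\nm{\lVert}{\rVert}
\DeclarePairedDelimiter\sk{\langle}{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\II}{II}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
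\theoremstyle{definition}
\newtheorem{numinput}[theorem]{Numerical input}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Maximal index forces nondegeneracy: a shorter existence proof for an asymmetric free boundary minimal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Platt, Schulz and Wood proved with computer assistance that the unit ball contains an embedded free boundary minimal surface of genus zero with $61$ boundary components, no symmetries, Morse index $180$ and nullity $3$.
Starting from their approximate solution, we give a much shorter proof.
The linearised operator need not be inverted numerically: its index is as large as possible, and this forces a spectral gap.
Cauchy estimates then control all nonlinear terms at once.
The proof remains computer-assisted. We quote part of the interval arithmetic output of Platt, Schulz and Wood, and we have not recomputed it.
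\end{abstract}

\tableofcontents

\section{Introduction}

A compact surface in the Euclidean unit ball $\B^3$ with boundary on $\Sp^2=\partial\B^3$ is a free boundary minimal surface if it is minimal and meets $\Sp^2$ at a right angle.
Its symmetry group consists of the elements of $\mathrm{O}(3)$ which preserve it.
Four methods have produced embedded examples.

\emph{Gluing methods} \cite{FPZ,KL} perturb a nearly singular model of large topological complexity, and use a large symmetry group to control the linearised problem.

\emph{Min-max theory} \cite{CFS,FranzSchulz} also reaches small topological types. Here symmetry prevents the loss of topology in the limit.

\emph{Steklov eigenvalue optimisation} \cite{FS,KKMS} yields examples of every orientable topological type. Their symmetries are either imposed or unknown.

\emph{Rigorous numerical verification} was brought to this problem by Platt, Schulz and Wood \cite{PSW}. It gave the first example known to have no symmetry.

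\begin{theorem}[{\cite[Theorem~1.1]{PSW}}]
\label{thm:main}
There is an embedded free boundary minimal surface $\Upsilon\subset\B^3$ such that
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item $\Upsilon$ is of genus zero and $\partial\Upsilon$ has $61$ components;
\item the identity is the only symmetry of $\Upsilon$;
\item $\Upsilon$ has Morse index $180$ and nullity $3$, and no embedded free boundary minimal surface in $\B^3$ satisfying {\normalfont(i)} has larger index.
\end{enumerate}
\end{theorem}

The purpose of this article is to simplify the proof of this theorem.

\begin{remark}[What is not achieved]
We do not remove the computer, and our proof is not independent of \cite{PSW}.
It starts from the approximate solution found there and from the inequalities \ref{N1}--\ref{N5} below, which concern only that explicit object.
We read these inequalities off the computation reported in \cite{PSW}, whose certification relies on the error estimates of that paper.
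We have run no computation ourselves.
Remark~\ref{rem:finite} explains why the inequalities are finite checks, and Appendix~\ref{app} traces them to the reported values.
The passage from these inequalities to Theorem~\ref{thm:main} is proved in full and uses no lemma of \cite{PSW}.
\end{remark}

In \cite{PSW} the surface corresponds to a zero of a map $F$, the gradient of a reduced Dirichlet energy with three Lagrange multipliers.
Most of the work there goes into bounding the inverse of the linearisation $\sL$ and the nonlinear remainder.
The first bound combines a verified inverse of a $1278\times1278$ matrix with off-diagonal and high-frequency estimates through a Schur complement, a scheme also used in \cite{Platt}.
The second is a long term-by-term estimate.
Afterwards, two further checks give embeddedness and the index.

Our observation is that these last two checks already imply invertibility.
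The index check provides a subspace of dimension $183$ on which $\sL\leq-10^{-10}$.
We show by hand that the embeddedness check, which we reduce to one eigenvalue of a $61\times61$ capacity matrix, provides a subspace of codimension $183$ on which $\sL\geq10^{-10}$.
The two numbers agree because the index is maximal, and so no spectrum lies in between.
The numerical inverse bound thus disappears from the proof.
For the nonlinear terms we show that $F$ is holomorphic and bounded on an explicit complex ball, so that no derivative of the Dirichlet-to-Neumann operator has to be estimated separately.
Finally, conformality follows from a short $L^1$ argument in place of the Teichm\"uller theory of \cite[Theorem~5.9]{Tran}.

Many ingredients are not ours.
The boundary formulation goes back to Da\,Lio and Pigati \cite{DLP}.
The coordinates and the Lagrangian, the bracketing on collars, the lower bound for the Morse index by the reduced energy, and the use of area vectors to detect asymmetry are all from \cite{PSW}.
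Our coercivity estimate is a quantitative version of the bound on energy index plus nullity by Karpukhin and Schulz \cite[(2.14)]{KS}.
The upper bound for the Morse index is that of \cite[Remark~1.6]{Tran} and \cite[Theorem~1.3]{PSW}; we reprove it by the method of Ejiri--Micallef \cite{EM} and Lima \cite{Lima}.
The $L^1$ argument is the classical one behind the convergence of Poincar\'e series, and its conclusion is a special case of Bers' injectivity theorem for periods \cite{Bers}.
Cauchy estimates are a familiar device in Newton schemes.
Many further genus zero examples have been computed, without existence proofs, in \cite{ChenOsting}.

\section{The reduced energy and the approximate solution}

Let $\Xi$ be the disjoint union of $61$ circles $\R/2\pi\mathbb{Z}$. Its total measure is $122\pi<19.6^2$.
We write $(\cdot,\cdot)$ and $\nm{\cdot}$ for the product and norm of $L^2(\Xi,d\theta)$, and $\abs{D}$ for the Fourier multiplier $\abs{n}$ on each circle.
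The $H^s$ norm has Fourier weight $(1+n^2)^{s/2}$, so that $\nm{f}_{L^\infty}\leq\nm{f}_{H^1}$.
Eigenvalues $\lambda_1\leq\lambda_2\leq\ldots$ are repeated according to multiplicity.
After complexification, products are bilinear and norms are Hermitian.

The approximate solution of \cite[\S\,5.1]{PSW} is stored in \cite{Code}.
It consists of $61$ open round discs $D_k\subset\Sp^2$ with centres $p_k$ and radii $r_k$, an orthonormal basis $e_{1,k},e_{2,k}$ of each $T_{p_k}\Sp^2$, and a trigonometric polynomial $P\colon\Xi\to\R^3$.
We set
\[
\gamma_0=P/\abs{P},\qquad t_k=\tan(r_k/2),\qquad I=\{36,42,53\},\qquad J=\{18,29,33\}.
\]

\paragraph{Circle domains.}
If $(\varrho,\theta)$ are geodesic polar coordinates about $p_k$ in the given basis, then $z_k=t_k^{-1}\tan(\varrho/2)e^{i\theta}$ is a conformal coordinate in which $D_k$ is the unit disc.
Given small parameters $(a_1,a_2,s)$, we move $D_k$ by the M\"obius transformation which in this coordinate reads
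\begin{equation}\label{eq:m}
m_k(z)=\frac{e^sz+\alpha^+/t_k}{1-t_k\alpha^-e^sz},\qquad
\alpha^\pm=\frac{a_1\pm ia_2}{1+\sqrt{1+a_1^2+a_2^2}}.
\end{equation}
It multiplies $t_k$ by $e^s$ and then rotates $p_k$ along a great circle to the direction of $p_k+a_1e_{1,k}+a_2e_{2,k}$.
For $k\in J$ we freeze $a_1=a_2=0$.
The remaining parameters of all discs form a vector $\mu\in\R^{177}$.

Let $\Omega_\mu=\Sp^2\setminus\bigcup_km_k(D_k)$, and identify $\partial\Omega_\mu$ with $\Xi$ through $\theta\mapsto m_k(e^{i\theta})$.
The \emph{Dirichlet-to-Neumann operator} $\Lambda_\mu$ is the symmetric operator for which $(f,\Lambda_\mu f)=\int_{\Omega_\mu}\abs{du}^2$, where $u$ is the harmonic extension of $f$.
It acts componentwise on vector-valued maps.

The M\"obius vector field $x\mapsto u\times x+u'-\sk{u',x}x$, with $u,u'\in\R^3$, moves the centre of $D_k$ with velocity
\begin{equation}\label{eq:zeta}
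u\times p_k+\cos r_k\,\bigl(u'-\sk{u',p_k}p_k\bigr).
\end{equation}
Let $\zeta\colon\R^6\to\bigoplus_{k\in J}T_{p_k}\Sp^2$ send $(u,u')$ to these three velocities.

\paragraph{Reduced energy.}
Let $\Gamma\colon\Xi\to\R^{3\times2}$ have the orthonormal columns $\gamma_0\times\gamma_0'/\abs{\gamma_0'}$ and $\gamma_0'/\abs{\gamma_0'}$.
For $v\in H^1(\Xi,\R^2)$ and $\lambda\in\R^3$ define
\begin{align*}
\gamma_v&=\frac{\gamma_0+\Gamma v}{\sqrt{1+\sk{v,v}}},&
\mathcal{E}(v,\mu)&=\tfrac12(\gamma_v,\Lambda_\mu\gamma_v),\\
\rho\lambda&=\Gamma\tr(\lambda\times\gamma_0),&
L(v,\mu,\lambda)&=\mathcal{E}(v,\mu)+(\rho\lambda,v).
\end{align*}
The multiplier term removes the invariance of $\mathcal{E}$ under rotations of $\gamma_v$.
The gradient of $L$ in the Hilbert space $\cH=L^2(\Xi,\R^2)\times\R^{177}\times\R^3$ is
\begin{equation}\label{eq:F}
F(v,\mu,\lambda)=\Bigl((\partial_v\gamma_v)\tr\Lambda_\mu\gamma_v+\rho\lambda,\ \ \tfrac12\nabla_\mu(\gamma_v,\Lambda_\mu\gamma_v),\ \ \rho^*v\Bigr),
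\end{equation}
where $\partial_v\gamma_v$ is the pointwise Jacobian and $\rho^*$ is the adjoint of $\rho$.
We will see that $F$ is an analytic map from a neighbourhood of $0$ in $X=H^1(\Xi,\R^2)\times\R^{177}\times\R^3$ to $\cH$.
We set $\sL=DF(0)$ and $w_0=\sk{\gamma_0,\Lambda_0\gamma_0}$.

The \emph{capacity matrix} is the compression of $\Lambda_0$ to the $61$-dimensional space of locally constant functions.
The \emph{area vector} of a closed curve $\gamma$ is $\frac12\int\gamma\times\gamma'\,d\theta$.
We denote the area vector of the $k$-th component of $\gamma_0$ by $A_k$.

\begin{numinput}[computed in \cite{PSW}, see Appendix~\ref{app}]\leavevmode
\begin{enumerate}[label={\normalfont(N\arabic*)},nosep]
\item\label{N1} The discs $\{\abs{z_k}\leq e^{1.8}\}$ are pairwise disjoint, $\max\{t_k,1/t_k\}\leq336$ for $k\notin J$, and $\nm{\zeta^{-1}}\leq3$.
\item\label{N2} We have $0<\abs{\gamma_0'}\leq0.06$ and $\nm{\Gamma}_{H^2}\leq56$. Moreover $\abs{\det(A_{36},A_{42},A_{53})}\geq9.5\cdot10^{-7}$, and $\abs[\big]{\abs{A_i}-\abs{A_j}}\geq10^{-5}$ whenever $i\in I$ and $j\neq i$.
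\item\label{N3} We have $0.056\leq w_0\leq0.06$ and $\nm{F(0)}\leq10^{-41}$.
\item\label{N4} The fifth eigenvalue of the capacity matrix is at least $0.14$.
\item\label{N5} On some $183$-dimensional subspace of $X$ we have $(\sL x,x)\leq-10^{-10}\nm{x}^2$.
\end{enumerate}
\end{numinput}

Three disjoint closed curves in $\Sp^2$ cannot lie on a quadratic cone.
We need a quantitative form of this fact for $\gamma_0$, which follows from \ref{N2}.
For a matrix $S$, we denote the operator norm by $\abs{S}$.

\begin{lemma}\label{lem:quadric}
For every symmetric $3\times3$ matrix $S$ and every $a\in\R^3$,
\[
\abs{S}\leq300\,\nm{\sk{S\gamma_0,\gamma_0}},\qquad
\abs{a}\leq300\,\nm{\sk{a,\gamma_0}},\qquad
\abs{a}\leq300\,\nm{a\times\gamma_0}.
\]
Moreover, for $k\in I$ we have $\abs{A_k}\geq0.007$, and $\abs{\sk{A_k,\gamma_0}}\geq0.8\abs{A_k}$ on the $k$-th circle.
\end{lemma}

\begin{proof}
Put $\delta=0.06$.
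On the $k$-th circle write $\gamma_0=p+u$, where $p$ is the mean value.
Then $\abs{u'}\leq\delta$ and $\abs{u}\leq\pi\delta$.
Wirtinger's inequality gives $\int\abs{u}^2\leq2\pi\delta^2$, and hence $\abs{A_k}\leq\pi\delta^2$.
Since $0.65(\pi\delta^2)^3<9.5\cdot10^{-7}$, we have $\abs{A_k}\geq0.65\pi\delta^2>0.007$ for $k\in I$, and the three unit vectors $n_k=A_k/\abs{A_k}$ have determinant at least $0.65$ in absolute value.

Let $k\in I$, $\abs{S}=1$ and $f=\sk{S\gamma_0,\gamma_0}$.
Expanding $f$ and using $\int\sk{a,u}u'=A_k\times a$, we find
\[
2A_k\times Sp=\int\bigl(f-\sk{Su,u}\bigr)u',\qquad
2\pi\sk{Sp,p}=\int\bigl(f-\sk{Su,u}\bigr).
\]
Hence $\abs{n_k\times Sp}\leq10.3\nm{f}+0.093$ and $\abs{\sk{Sp,p}}\leq0.4\nm{f}+0.0036$.
For $S=\Id$ we have $f\equiv1$ and $\int fu'=0$, so the same identities give $\abs{n_k\times p}\leq0.093$ and $\abs{p}\geq0.998$.
In particular $\abs{\sk{n_k,p}}\geq0.99$, which together with $\abs{u}<0.19$ proves the last claim.
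For general $S$, the inequality
\[
\abs{p}\abs{Sp}\leq\abs{\sk{Sp,p}}+\abs{n_k\times Sp}+0.093\abs{Sp}
\]
now yields $\abs{Sp}\leq12\nm{f}+0.11$.

Choose a unit vector $a$ with $Sa=\pm a$.
The squared singular values of the matrix $(n_k)_{k\in I}$ add up to $3$, so its smallest singular value is at least $0.65/1.5$.
Thus $\abs{\sk{a,n_k}}\geq\frac14$ for some $k\in I$.
For this $k$ we get $\abs{Sp}\geq\abs{\sk{a,p}}\geq0.99/4-0.093>0.154$, and therefore $\nm{f}\geq1/300$.
The other two inequalities follow by taking $S=aa\tr$ and $S=\abs{a}^2\Id-aa\tr$.
\end{proof}

\section{Two estimates for the Dirichlet-to-Neumann operator}

\paragraph{Collar estimates.}
Let $U=\Sp^2\setminus\bigcup_k\{\abs{z_k}<2\}$.

\begin{lemma}\label{lem:collar}
The operator $\Lambda_0$ has the following properties.
\begin{enumerate}[label={\normalfont(\alph*)},nosep]
\item\label{ca} $\nm{\Lambda_0-\abs{D}}_{L^2\to L^2}\leq0.56$ and $\nm{\Lambda_0}_{H^2\to H^1}\leq2$.
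\item\label{cb} The harmonic extension $u$ of $f$ to $\Omega_0$ satisfies $\int_U\abs{du}^2\leq0.56\nm{f}^2$.
\item\label{cc} On a subspace of codimension $4$ we have $(f,\Lambda_0f)\geq0.1\nm{f}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\leq1.8$ the collars $\{1\leq\abs{z_k}\leq e^\ell\}$ are disjoint, and each is conformal to $[0,\ell]\times\Sp^1$.
By separation of variables, the least value of $\int\abs{du}^2$ over the collars among extensions $u$ of $f$ is the quadratic form of the multiplier $\abs{n}\tanh(\ell\abs{n})$.
If $u$ has to vanish on the outer circles, the multiplier is $\abs{n}\coth(\ell\abs{n})$, read as $1/\ell$ for $n=0$.
Let $\Lambda^-$ and $\Lambda^+$ be these two multipliers for $\ell=1.8$.
The Dirichlet principle gives $\Lambda^-\leq\Lambda_0\leq\Lambda^+$.
Thus $\Lambda_0=\Lambda^-+B$ with $0\leq B\leq\beta$, where $\beta$ is the multiplier
\[
\beta_0=\frac1{1.8}<0.56,\qquad \beta_n=\frac{2\abs{n}}{\sinh(3.6\abs{n})}\leq0.11\quad(n\neq0).
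\]

Both $B$ and $\abs{D}-\Lambda^-$ lie between $0$ and $0.56$, which gives the first bound in \ref{ca}.
The second holds because $B=\beta^{1/2}T\beta^{1/2}$ with $\nm{T}\leq1$, and $(1+n^2)\beta_n\leq0.56$.

For \ref{cb}, subtract the least energy on the collars of width $\log2$ from $(f,\Lambda^+f)$.
The resulting multiplier is $1/1.8$ for $n=0$, and otherwise equals $2\abs{n}/(e^{3.6\abs{n}}-1)+2\abs{n}/(4^{\abs{n}}+1)\leq0.46$.

For \ref{cc}, write $f=f_0+f_1$, where $f_0$ is locally constant and $f_1$ has mean zero on each circle.
By \ref{N4}, four linear conditions on $f_0$ ensure that $(f_0,Bf_0)=(f_0,\Lambda_0f_0)\geq0.14\nm{f_0}^2$.
Since $B\geq0$, we have $(f,Bf)\geq\frac34(f_0,Bf_0)-3(f_1,Bf_1)$.
As $\tanh1.8>0.94$, it follows that
\[
(f,\Lambda_0f)\geq0.105\nm{f_0}^2+(0.94-0.33)\nm{f_1}^2.\qedhere
\]
\end{proof}

\paragraph{Holomorphic dependence on the discs.}
Let $\varphi$ be an orientation-preserving diffeomorphism with Beltrami coefficient $\kappa=\varphi_{\bar z}/\varphi_z$, and let $\kappa^*=\bar\kappa$.
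By the chain rule, the Dirichlet product of $u\circ\varphi^{-1}$ and $\tilde u\circ\varphi^{-1}$ equals $\int\sk{du,d\tilde u}+b(u,\tilde u)$, where
\begin{equation}\label{eq:b}
b(u,\tilde u)=4\int\frac{\kappa\kappa^*(u_z\tilde u_{\bar z}+u_{\bar z}\tilde u_z)-\kappa u_z\tilde u_z-\kappa^*u_{\bar z}\tilde u_{\bar z}}{1-\kappa\kappa^*}\,dx\,dy.
\end{equation}

\begin{proposition}\label{prop:holo}
For real $\abs{\mu}<10^{-5}$ there are diffeomorphisms $\varphi_\mu\colon\Omega_0\to\Omega_\mu$ which depend smoothly on $\mu$ and agree with $m_k$ near $\partial D_k$.
The map $\mu\mapsto\Lambda_\mu-\Lambda_0$ extends holomorphically to the complex ball $\abs{\mu}<10^{-5}$, with values in the bounded operators on $L^2$, and $\nm{\Lambda_\mu-\Lambda_0}\leq0.03$ on this ball.
\end{proposition}

\begin{proof}
Let $\mu$ be complex with $\abs{\mu}<10^{-5}$.
By \ref{N1}, the coefficients $\alpha^+/t_k$ and $t_k\alpha^-e^s$ in \eqref{eq:m} have modulus at most $0.0024$.
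Hence $\abs{m_k(z)-z}\leq0.1$ and $\abs{m_k'(z)-1}\leq0.03$ for $\abs{z}\leq6$.

Fix a smooth cutoff $0\leq\chi\leq1$ supported in $\{\abs{z}<6\}$, with $\chi=1$ on $\{\abs{z}\leq2\}$ and $\abs{\nabla\chi}\leq0.3$.
The discs $\{\abs{z_k}\leq6\}$ are disjoint since $6<e^{1.8}$.
Define $\varphi_\mu=z+\chi\,(m_k(z)-z)$ on the $k$-th of them, and $\varphi_\mu=\mathrm{id}$ elsewhere.
Then $\abs{\partial_{\bar z}\varphi_\mu}\leq0.015$ and $\abs{\partial_z\varphi_\mu-1}\leq0.045$.
So $\varphi_\mu$ is a diffeomorphism of $\Sp^2$, and its Beltrami coefficient $\kappa_\mu$ is holomorphic in $\mu$, supported in $U$ and bounded by $0.02$.

Define $b_\mu$ by \eqref{eq:b} with $\kappa=\kappa_\mu$ and $\kappa^*=\overline{\kappa_{\bar\mu}}$.
This form is holomorphic in $\mu$, and
\[
\abs{b_\mu(u,\tilde u)}\leq0.05\,\nm{du}_{L^2(U)}\nm{d\tilde u}_{L^2(U)}.
\]
Let $u,\tilde u$ be the harmonic extensions of $f,\tilde f$ to $\Omega_0$.
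A Neumann series yields a unique $u_\mu\in u+H^1_0(\Omega_0)$ such that $\int\sk{du_\mu,d\phi}+b_\mu(u_\mu,\phi)=0$ for all $\phi\in H^1_0(\Omega_0)$.
It is holomorphic in $\mu$ and satisfies $\nm{du_\mu}_{L^2(U)}\leq\nm{du}_{L^2(U)}/0.95$.
For real $\mu$ it is the pullback of the harmonic extension of $f$ to $\Omega_\mu$, and so
\[
\bigl(\tilde f,(\Lambda_\mu-\Lambda_0)f\bigr)=b_\mu(u_\mu,\tilde u).
\]
The right-hand side defines the extension.
By Lemma~\ref{lem:collar}\,\ref{cb} its norm is at most $0.05\cdot0.56/0.95<0.03$.
\end{proof}

\begin{remark}\label{rem:finite}
Lemma~\ref{lem:collar}\,\ref{ca} and Proposition~\ref{prop:holo} use only \ref{N1}, and they reduce the numerical input to finite arithmetic.
Indeed, \ref{N1} and \ref{N2} concern explicit elementary functions.
With trigonometric polynomials as test vectors in \ref{N5}, the other items involve only $\Lambda_\mu f$ and its first two $\mu$-derivatives at $0$, for finitely many explicit smooth $f$.
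Approximate $f$ by the trace $\tilde f$ of a harmonic function built from logarithms and rational functions with poles in the removed discs.
Then $\Lambda_\mu\tilde f$ is explicit, $\nm{\Lambda_\mu(f-\tilde f)}\leq2\nm{f-\tilde f}_{H^1}$ and $\nm{\Lambda_0(f-\tilde f)}_{L^\infty}\leq2\nm{f-\tilde f}_{H^2}$.
By Cauchy's estimates, difference quotients give the $\mu$-derivatives with explicit errors.
The computation in \cite{PSW} uses such approximations together with closed formulas for the derivatives.
\end{remark}

\section{Existence of a free boundary minimal immersion}

Let $\mathcal{U}$ be the subset of the complexification of $X$ on which $\nm{v}_{H^1}<0.06$ and $\abs{\mu},\abs{\lambda}<10^{-6}$.

\begin{lemma}\label{lem:bounded}
On $\mathcal{U}$, the map $F$ is holomorphic with $\nm{F}\leq10^6$.
The maps $\gamma_v\in H^1$ and $\sk{\gamma_v,\Lambda_\mu\gamma_v}\in L^2$ are holomorphic with norm at most $100$.
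\end{lemma}

\begin{proof}
Since $\abs{v}\leq0.06$ pointwise, we have $\abs{\gamma_v}\leq1.01$, and the derivative of $y\mapsto y/\sqrt{\sk{y,y}}$ at $y=\gamma_0+\Gamma v$ has norm at most $3$.
By \ref{N2}, $\nm{y'}\leq0.06\,(19.6+56+1)<5$.
Therefore $\nm{\gamma_v}\leq20$, $\nm{\gamma_v'}\leq15$ and $\nm{\Lambda_\mu\gamma_v}\leq15+0.59\cdot20<27$.
So the first and third components of \eqref{eq:F} have norm less than $100$.
Cauchy's estimate bounds the second by $\frac12\cdot0.03\cdot20^2/(9\cdot10^{-6})<7\cdot10^5$.
Holomorphy follows from Proposition~\ref{prop:holo}, because $H^1$ is a Banach algebra acting on $L^2$.
\end{proof}

\subsection{Linear estimate}

Let $\sS=\Lambda_0-w_0$.
Since $\gamma_v=\gamma_0+\Gamma v-\frac12\abs{v}^2\gamma_0+O(\abs{v}^3)$, the first component of $\sL x$ at $x=(v,\mu,\lambda)$ is
\begin{equation}\label{eq:L}
\Gamma\tr\sS(\Gamma v)+\Gamma\tr\dot\Lambda\gamma_0+\rho\lambda,\qquad\text{where }\dot\Lambda=\tfrac{d}{dt}\big\vert_{t=0}\Lambda_{t\mu}.
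\end{equation}
Cauchy's estimate gives $\nm{\dot\Lambda}\leq3000\abs{\mu}$.
By Young's inequality, the commutator of $\abs{D}$ with $\Gamma$ has $L^2$ operator norm at most $\max_k\sum_n\abs{n}\abs{\hat\Gamma_k(n)}\leq\sqrt{\pi/6}\,\nm{\Gamma''}\leq41$.
Hence \eqref{eq:L} differs from $\abs{D}v$ by a term of norm at most $(41+0.56+0.06+3000\cdot19.6+19.6)\nm{x}$, and
\begin{equation}\label{eq:apriori}
\nm{v}_{H^1}\leq\nm{\sL x}+5.9\cdot10^4\nm{x}.
\end{equation}
The other two components of $\sL$ are bounded on $\cH$, and $\sL$ is symmetric because it is a Hessian.
Thus $\sL$ is a bounded symmetric perturbation of $\abs{D}\oplus0\oplus0$.
It is self-adjoint with domain $X$, bounded below, and has compact resolvent.

The next statement replaces the numerical inversion of $\sL$.

\begin{proposition}\label{prop:coercive}
On a subspace of codimension at most $183$ in $X$ we have $(\sL x,x)\geq10^{-10}\nm{x}^2$.
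\end{proposition}

\begin{proof}
We first locate the low spectrum of $\sS$ on scalar functions.
Testing with a constant gives $\lambda_1(\sS)\leq-0.056$, and Lemma~\ref{lem:collar}\,\ref{cc} gives $\lambda_5(\sS)\geq0.04$.
Moreover $\sS\gamma_0=\Gamma\Gamma\tr\Lambda_0\gamma_0$ has norm at most $\nm{F(0)}\leq10^{-41}$.
By Lemma~\ref{lem:quadric}, the functions $f=\sk{a,\gamma_0}$ form a three-dimensional space $K_0$ on which $\nm{\sS f}\leq10^{-38}\nm{f}$.
So at least three eigenvalues of $\sS$ lie in $[-10^{-38},10^{-38}]$, and these must be $\lambda_2,\lambda_3,\lambda_4$.

Let $K$ be the span of the corresponding eigenfunctions.
Every unit vector of $K_0$ is within $10^{-36}$ of $K$, and the converse also holds because the dimensions agree.
If $f$ is orthogonal to the first eigenfunction $\phi_1$ of $\sS$, then
\begin{equation}\label{eq:gap}
(f,\sS f)\geq0.04\dist(f,K)^2-10^{-38}\nm{f}^2.
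\end{equation}

Now consider those $x=(v,\mu,\lambda)$ for which $\mu=0$, $\lambda=\rho^*v$, and the three components of $V=\Gamma v$ are orthogonal to $\phi_1$.
These are $177+3+3=183$ linear conditions.
Under them,
\[
(\sL x,x)=(V,\sS V)+2\abs{\lambda}^2.
\]
Suppose that this is less than $10^{-10}$ while $\nm{x}=1$.
By \eqref{eq:gap}, $\abs{\lambda}\leq10^{-5}$, so that $0.99\leq\nm{V}\leq1$, and $V$ is within $6\cdot10^{-5}$ of a linear image of $\gamma_0$.
Splitting this linear map into its symmetric and antisymmetric parts, we obtain
\[
V=S\gamma_0+a\times\gamma_0+e,\qquad S=S\tr,\qquad\nm{e}\leq6\cdot10^{-5}.
\]
Since $\sk{V,\gamma_0}=0$, we have $\sk{S\gamma_0,\gamma_0}=-\sk{e,\gamma_0}$.
Lemma~\ref{lem:quadric} gives $\abs{S}\leq0.018$, whence $\nm{V-a\times\gamma_0}\leq0.36$.
The same lemma then gives $\abs{a}\leq300\cdot1.36=408$.
This leads to the contradiction
\[
0.6\leq\nm{V}\bigl(\nm{V}-0.36\bigr)\leq(V,a\times\gamma_0)=\sk{a,\rho^*v}=\sk{a,\lambda}\leq408\cdot10^{-5}.\qedhere
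\]
\end{proof}

\begin{corollary}\label{cor:inverse}
The operator $\sL\colon X\to\cH$ is invertible and has exactly $183$ negative eigenvalues.
If $\sL(v,\mu,\lambda)=y$, then $\nm{(v,\mu,\lambda)}\leq10^{10}\nm{y}$ and $\nm{v}_{H^1}\leq6\cdot10^{14}\nm{y}$.
\end{corollary}

\begin{proof}
By the min-max principle, \ref{N5} gives $\lambda_{183}(\sL)\leq-10^{-10}$, and Proposition~\ref{prop:coercive} gives $\lambda_{184}(\sL)\geq10^{-10}$.
The last bound follows from \eqref{eq:apriori}.
\end{proof}

\subsection{Fixed point argument}

\begin{proposition}\label{prop:zero}
The map $F$ has a real zero $x=(v,\mu,\lambda)$ with $\lambda=0$.
With $\gamma=\gamma_v$ and $w=\sk{\gamma,\Lambda_\mu\gamma}$, each of
\begin{equation}\label{eq:close}
\nm{v}_{H^1},\qquad\abs{\mu},\qquad\nm{\gamma-\gamma_0}_{H^1},\qquad\nm{w-w_0},\qquad\nm{\Lambda_\mu-\Lambda_0}
\end{equation}
is at most $10^{-22}$.
The Hessian of $\mathcal{E}$ at $(v,\mu)$ is negative definite on a subspace of dimension $180$.
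\end{proposition}

\begin{proof}
Let $R=10^{-16}$.
By Corollary~\ref{cor:inverse}, $\sL^{-1}$ maps the complex ball $\nm{y}<R$ into $\mathcal{U}$.
On this ball $G=F\circ\sL^{-1}$ is holomorphic and bounded by $10^6$, and $DG(0)=\Id$.
Cauchy's estimate gives $\nm{DG}\leq2\cdot10^6/R$ on the ball of radius $R/2$.
There, Schwarz's lemma gives
\[
\nm{DG(y)-\Id}\leq8\cdot10^6R^{-2}\nm{y}.
\]
This is at most $0.02$ for $\nm{y}\leq2\cdot10^{-41}$.
Since $\nm{G(0)}\leq10^{-41}$, the map $y\mapsto y-G(y)$ is a contraction of the closed real ball of radius $2\cdot10^{-41}$.
Let $y$ be its fixed point and $x=\sL^{-1}y$. Then $F(x)=0$.
By Schwarz's lemma, a holomorphic map bounded by $100$ on the ball of radius $R$ changes by less than $10^{-22}$ between $0$ and $y$.
Together with Lemma~\ref{lem:bounded} and Proposition~\ref{prop:holo}, this bounds the quantities \eqref{eq:close}.

To see that $\lambda=0$, rotate $\gamma$ with angular velocity $\lambda$.
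Since $v=\Gamma\tr\gamma/\sk{\gamma,\gamma_0}$, the coordinate $v$ moves with velocity
\[
\dot v=\rho\lambda+\Gamma\tr(\lambda\times\Gamma v)-\sk{\lambda\times\Gamma v,\gamma_0}v.
\]
The energy $\mathcal{E}$ does not change, so pairing the first component of $F(x)=0$ with $\dot v$ gives $(\rho\lambda,\dot v)=0$.
By Lemma~\ref{lem:quadric},
\[
\abs{\lambda}/300\leq\nm{\rho\lambda}\leq\nm{\dot v-\rho\lambda}\leq2\abs{\lambda}\nm{v},
\]
which forces $\lambda=0$.

Finally, let $\Pi$ be the orthogonal projection onto the $183$-dimensional negative spectral subspace $N$ of $\sL$.
The operator $T=DF(x)-\sL=(DG(y)-\Id)\sL$ is symmetric and satisfies $\nm{Tz}\leq0.02\nm{\sL z}$.
Hence the symmetric endomorphisms $\sL+t\Pi T$ of $N$ are injective for all $t\in[0,1]$, and so they stay negative definite.
Thus the Hessian of $L$ at $x$ is negative definite on $N$.
The vectors in $N$ with vanishing $\lambda$-component form a space of dimension at least $180$, on which the Hessians of $L$ and $\mathcal{E}$ coincide.
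\end{proof}

From now on $v,\mu,\gamma,w$ are as in Proposition~\ref{prop:zero}, and $\Phi\colon\Omega_\mu\to\R^3$ is the harmonic extension of $\gamma$.

\subsection{Conformality}

In a stereographic coordinate, the M\"obius vector fields are the fields $\xi(z)\partial_z$ with $\xi$ a polynomial of degree at most two.
The product $q\xi$ of such a field with a quadratic differential $q$ is a one-form.

\begin{lemma}\label{lem:periods}
Let $\Omega\subset\Sp^2$ be the complement of finitely many round discs $\Delta_k$ with disjoint closures.
Let $q$ be a holomorphic quadratic differential on $\Omega$ which is smooth up to the boundary and real along it.
If $\oint_{\partial\Delta_k}q\xi=0$ for all $k$ and all M\"obius fields $\xi$, then $q=0$.
\end{lemma}

\begin{proof}
Place $\infty$ in the interior of $\Omega$, so that $q=\phi\,dz^2$ with $\phi=O(z^{-4})$.
By Cauchy's formula $\phi=\sum_k\phi_k$, where $\phi_k$ is the Cauchy integral over $\partial\Delta_k$.
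The hypothesis says that $\phi_k=O(z^{-4})$.
So $q_k=\phi_k\,dz^2$ is holomorphic on the whole exterior of $\Delta_k$ in $\Sp^2$.
In a M\"obius coordinate in which $\Delta_k$ is the unit disc, we therefore have
\[
q_k=\sum_{n\leq-2}c_nz^n\frac{dz^2}{z^2},\qquad\sum_{j\neq k}q_j=\sum_{n\geq2}c_nz^n\frac{dz^2}{z^2}.
\]
As $q$ is real along $\partial\Delta_k$, we have $c_{-n}=\bar c_n$.
The two differentials are thus mirror images of each other, and
\[
\int_{\Sp^2\setminus\Delta_k}\abs{q_k}=\int_{\Delta_k}\abs[\Big]{\sum_{j\neq k}q_j}\leq\sum_{j\neq k}\int_{\Delta_k}\abs{q_j}.
\]
Summing over $k$ and cancelling the integrals over the discs leaves $\sum_k\int_\Omega\abs{q_k}\leq0$.
\end{proof}

\begin{proposition}\label{prop:conformal}
The map $\Phi$ is a branched conformal free boundary minimal immersion into $\B^3$ which is smooth up to the boundary.
Moreover $\Lambda_\mu\gamma=w\gamma$ and $w=\abs{\gamma'}>0$.
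\end{proposition}

\begin{proof}
The Jacobian $\partial_v\gamma_v$ maps onto $T_\gamma\Sp^2$ at each point.
As $\lambda=0$, the first component of $F(x)=0$ therefore says that $\Lambda_\mu\gamma=w\gamma$.
By \cite[Theorem~1.4]{DLP}, an $H^{1/2}$ map from the boundary of a compact surface to $\Sp^2$ is smooth if the conormal derivative of its harmonic extension is normal to $\Sp^2$.
Hence $\gamma$ and $\Phi$ are smooth.
The function $\abs{\Phi}^2$ is subharmonic and nonconstant, so $\abs{\Phi}<1$ in the interior, and $w>0$ by Hopf's lemma.

The Hopf differential $q=\sk{\Phi_z,\Phi_z}dz^2$ is holomorphic.
It is real along the boundary because $\sk{\Lambda_\mu\gamma,\gamma'}=0$.
Let $C_k$ be the $k$-th component of $\partial\Omega_\mu$.
For a M\"obius field $\xi$, set $\ell_k(\xi)=\operatorname{Im}\oint_{C_k}q\xi$.
We claim that $\sum_k\ell_k(\xi_k)=0$ in each of three cases.

\emph{Each $\xi_k$ is tangent to $C_k$.}
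Then $q\xi_k$ is real along $C_k$.

\emph{All $\xi_k$ are equal.}
This is Cauchy's theorem.

\emph{Each $\xi_k$ is the velocity field of $m_k$ under a variation $\mu+th$.}
The velocity $Z$ of $\varphi_{\mu+th}\circ\varphi_\mu^{-1}$ equals $\xi_k$ near $C_k$.
The energy of $\Phi\circ\varphi_\mu\circ\varphi_{\mu+th}^{-1}$ is at least $\mathcal{E}(v,\mu+th)$, with equality at $t=0$.
So the two have the same derivative at $t=0$.
By $F(x)=0$, \eqref{eq:b} and Stokes' theorem,
\[
0=\frac{d}{dt}\Big\vert_{t=0}\mathcal{E}(v,\mu+th)=-4\operatorname{Re}\int_{\Omega_\mu}\sk{\Phi_z,\Phi_z}Z_{\bar z}\,dx\,dy=-2\sum_k\ell_k(\xi_k).
\]

Every family $(\xi_k)$ of M\"obius fields is a sum of families of these three kinds.
Indeed, by \ref{N1} and \eqref{eq:zeta}, $\zeta$ stays invertible when the radii are changed by at most $10^{-22}$.
After subtracting a common field, we may therefore assume that the three centres with $k\in J$ are at rest.
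Some variation of $\mu$ then gives every disc the same velocity as $\xi_k$ does, and the remainders are tangent to the circles.

It follows that $\ell_k(\xi)=0$ for all $k$ and all $\xi$.
Replacing $\xi$ by $i\xi$ shows that Lemma~\ref{lem:periods} applies, so $q=0$.
Thus $\Phi$ is weakly conformal, and $w=\abs{\Lambda_\mu\gamma}=\abs{\gamma'}$.
\end{proof}

\section{Embeddedness and Morse index}

We write $0=\sigma_0<\sigma_1\leq\ldots$ for the Steklov eigenvalues of a surface.
The coordinate functions of a free boundary minimal surface in $\B^3$ are Steklov eigenfunctions with eigenvalue $1$.
We use two results of Fraser and Schoen about the case of genus zero.
First, $\sigma_1$ has multiplicity at most three \cite[Theorem~2.3]{FS}.
Second, a branched free boundary minimal immersion into $\B^3$ with at least two boundary components whose coordinates are first Steklov eigenfunctions has no branch points and is an embedding \cite[Proposition~8.1 and its proof]{FS}.

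\subsection{The first Steklov eigenvalue}

\begin{proposition}\label{prop:embedded}
The map $\Phi$ is an embedding, and $\Upsilon=\Phi(\Omega_\mu)$ has $\sigma_1=1$.
\end{proposition}

\begin{proof}
The Steklov problem for the induced metric is $\Lambda_\mu f=\sigma wf$.
The Hausdorff--Young and H\"older inequalities, with $\sum_n(1+\abs{n})^{-2}<2\pi$, give
\[
\nm{f^2}\leq\bigl(f,(1+\abs{D})f\bigr)\leq\bigl(f,(2+\Lambda_0)f\bigr).
\]
For $f\neq0$ in the subspace of Lemma~\ref{lem:collar}\,\ref{cc}, the bounds \eqref{eq:close} and \ref{N3} now imply
\[
\bigl(f,(\Lambda_\mu-w)f\bigr)\geq(f,\Lambda_0f)-0.06\nm{f}^2-10^{-22}\bigl(f,(3+\Lambda_0)f\bigr)>0.
\]
Hence at most four Steklov eigenvalues are less than or equal to $1$.
These are accounted for by the constants and by the three coordinates of $\gamma$, which are linearly independent by Lemma~\ref{lem:quadric} and \eqref{eq:close}.
So $\sigma_1=1$, and $\Phi$ is an embedding.
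\end{proof}

\subsection{Morse index bounds}

Let $\Sigma$ be an embedded free boundary minimal surface with position vector $\Psi$, metric $g$, unit normal $\nu$ and second fundamental form $\II$.
Consider a smooth deformation of $\Psi$ which keeps the boundary on $\Sp^2$ and has velocity $V$, and let $f=\sk{V,\nu}$.
The second variations of area and of the Dirichlet energy with respect to $g$ are
\[
Q_{\mathrm{A}}(f)=\int_\Sigma\bigl(\abs{df}^2-\abs{\II}^2f^2\bigr)-\int_{\partial\Sigma}f^2,\qquad
Q_{\mathrm{E}}(V)=\int_\Sigma\abs{dV}^2-\int_{\partial\Sigma}\abs{V}^2.
\]
The numbers $\ind(\Sigma)$ and $\nul(\Sigma)$ are the index and nullity of $Q_{\mathrm{A}}$.

\begin{proposition}\label{prop:upper}
If $\Sigma$ has genus zero, $b\geq3$ boundary components and $\sigma_1=1$, then $\nul(\Sigma)\geq3$ and $\ind(\Sigma)+\nul(\Sigma)\leq3b$.
\end{proposition}

\begin{proof}
The rotation fields $\sk{a\times\Psi,\nu}$ lie in the kernel of $Q_{\mathrm{A}}$.
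They are nonzero for $a\neq0$, since a surface of negative Euler characteristic admits no nontrivial circle action.
Hence $\nul(\Sigma)\geq3$.

Let $V=f\nu+Y$, where $Y$ is tangent to $\Sigma$ and also to $\partial\Sigma$ along the boundary.
The induced metric varies with velocity $\dot g=\mathcal{L}_Yg-2f\II$.
Expanding the difference between the energy and area densities to second order gives
\[
Q_{\mathrm{E}}(V)=Q_{\mathrm{A}}(f)+\frac12\int_\Sigma\abs[\big]{(\mathcal{L}_Yg)^\circ-2f\II}^2,
\]
where $\circ$ denotes the trace-free part.
The map $Y\mapsto(\mathcal{L}_Yg)^\circ$ is the $\bar\partial$ operator with a totally real boundary condition.
Its cokernel is the space of holomorphic quadratic differentials which are real along $\partial\Sigma$.
By the Riemann--Roch theorem on the double of $\Sigma$, this space has dimension $3b-6$.

Let $W$ be the span of the eigenfunctions of $Q_{\mathrm{A}}$ with nonpositive eigenvalue.
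On a subspace of $W$ of codimension at most $3b-6$, we can choose $Y$ linearly in $f$ so that $Q_{\mathrm{E}}(V)=Q_{\mathrm{A}}(f)\leq0$.
Impose the three further conditions $\int_{\partial\Sigma}V=0$.
As $\sigma_1=1$, the components of $V$ then lie in the first Steklov eigenspace.
By the multiplicity bound, this space is spanned by the coordinates, so $V=M\Psi$ for some matrix $M$.

On $\partial\Sigma$ we have $\sk{M\Psi,\Psi}=0$.
The zero set in $\Sp^2$ of a nonzero quadratic form does not contain three disjoint simple closed curves, so $M$ is antisymmetric.
Thus $f$ is a rotation field, and $\dim W\leq(3b-6)+3+3$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\ind(\Upsilon)\geq180$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:zero} and density, the Hessian of $\mathcal{E}$ at $(v,\mu)$ is negative definite on a $180$-dimensional space of smooth directions $(u,h)$.
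Let $\Phi_t$ be the harmonic extension of $\gamma_{v+tu}$ to $\Omega_{\mu+th}$, pulled back to $\Omega_0$ by $\varphi_{\mu+th}$.
This is a smooth deformation of $\Upsilon$ with boundary on $\Sp^2$, and its normal velocity $f$ depends linearly on $(u,h)$.
The area of $\Phi_t$ is at most $\mathcal{E}(v+tu,\mu+th)$, with equality at $t=0$ by conformality.
Comparing second derivatives gives $Q_{\mathrm{A}}(f)<0$ whenever $(u,h)\neq0$.
\end{proof}

\section{Asymmetry}

\begin{proposition}\label{prop:asym}
If $R\in\mathrm{O}(3)$ and $R\Upsilon=\Upsilon$, then $R=\Id$.
\end{proposition}

\begin{proof}
Let $A_k^*$ be the area vector of the $k$-th component of $\gamma$.
By \eqref{eq:close} we have $\abs{A_k^*-A_k}\leq10^{-21}$.
The map $R$ permutes the embedded boundary curves, and hence permutes their area vectors up to sign.
By \ref{N2}, for $k\in I$ no other area vector has the same length as $A_k^*$.
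So $R$ preserves the $k$-th curve, and $RA_k^*=\pm A_k^*$.
By Lemma~\ref{lem:quadric} and \eqref{eq:close}, this curve lies strictly on one side of the plane orthogonal to $A_k^*$, which excludes the minus sign.
Thus $R$ fixes the three vectors $A_k^*$ with $k\in I$, and these are linearly independent by \ref{N2}.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
By Propositions~\ref{prop:conformal} and~\ref{prop:embedded}, $\Upsilon$ is an embedded free boundary minimal surface diffeomorphic to $\Omega_\mu$. This proves (i).
Statement (ii) is Proposition~\ref{prop:asym}.
Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\[
\ind(\Upsilon)\geq180,\qquad\nul(\Upsilon)\geq3,\qquad\ind(\Upsilon)+\nul(\Upsilon)\leq183,
\]
so all three are equalities.
Finally, Chodosh and Gianocca \cite[Theorem~1.1]{CG} proved that every properly embedded free boundary minimal surface of genus zero in $\B^3$ has $\sigma_1=1$.
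By Proposition~\ref{prop:upper}, any such surface with $61$ boundary components has index at most $180$.
This completes the proof of (iii).\qed

\appendix

\section{Origin of the numerical constants}
\label{app}

The parameters $(v,\mu,\lambda)$ and the map $F$ are those of \cite[Definition~3.6 and \S\,5.2]{PSW}.
Below, we use the symbols and values of the table in \cite[Appendix~A]{PSW}.

\paragraph{Item \ref{N1}.}
The collar width is $\omega=1.8$, and $\epsilon_2=0.46423$ is a lower bound for the singular values of $\zeta$.
The constant $C_c=335.171$ bounds the sum of the suprema of the normalised normal and tangential boundary velocities.
For a unit displacement of $p_k$, this sum equals $(1+\abs{\cos r_k})/\sin r_k=\max\{t_k,1/t_k\}$.

\paragraph{Item \ref{N2}.}
The table lists $\inf\abs{\gamma_0'}\geq0.05628$ and $\nm{\Gamma}_{H^2}\leq55.638$.
The constant $\varepsilon_\gamma<10^{-21}$ bounds $\gamma_0-P$ and its derivative uniformly.
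The entry $a_1=1.93704$ is a lower bound for $2\tanh(3.6)-\nm{P'}_{L^\infty}-\varepsilon_\gamma$, which gives $\abs{\gamma_0'}\leq0.05999$.
The values $2.93213\cdot10^{-5}$ for the gaps and $-9.51471\cdot10^{-7}$ for the determinant are computed from the area vectors of $P$, which are within $10^{-20}$ of the $A_k$.

\paragraph{Item \ref{N3}.}
The constant $\varepsilon=9.670\cdot10^{-42}$ bounds $F(0)$ in a norm stronger than ours.
Among the error terms which it bounds is $\nm{\Lambda_0\gamma_0-\tilde h}_{H^1}$, for an explicit trigonometric polynomial $\tilde h$ (see the proof of \cite[Proposition~5.3]{PSW}).
The constant $\varepsilon_{\mathrm{S}}<10^{-21}$ bounds $\abs{P'}-\sk{P,\tilde h}$ uniformly.
Since $\nm{\gamma_0}_{H^2}\leq19.684$, Lemma~\ref{lem:collar}\,\ref{ca} gives $\abs{\tilde h}\leq40$.
Hence $w_0$ and $\sk{P,\tilde h}$ both differ from $\abs{\gamma_0'}$ by at most $10^{-19}$.

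\paragraph{Item \ref{N4}.}
By the entries $\lambda_5(\tilde{\mathscr{S}}_1)\geq0.09125909$ and $\varepsilon_N\leq0.001648955$, the compression of $\Lambda_0-\sk{P,\tilde h}$ to the Fourier modes $\abs{n}\leq1$ has fifth eigenvalue greater than $0.089$.
Adding $\sk{P,\tilde h}\geq0.056$ raises this bound to $0.145$.
Compressing further to $n=0$ cannot lower it.

\paragraph{Item \ref{N5}.}
At the end of \cite[\S\,7]{PSW}, an explicit family of $183$ test vectors of Fourier degree at most $4$ is checked to span a space on which $\sL+K\sqrt{17}$ is negative definite.
Only the value $K=4.279\cdot10^{-11}$ matters here, and $K\sqrt{17}>10^{-10}$.

The inverse bounds $q_0$ and $q$, the a priori constant $\kappa$ and the Lipschitz estimate for the nonlinear remainder of \cite{PSW} play no role in our argument.

\begin{thebibliography}{99}

\bibitem{Bers}
L.~Bers, \emph{Inequalities for finitely generated Kleinian groups}, J. Analyse Math. \textbf{18} (1967), 23--41.

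\bibitem{CFS}
A.~Carlotto, G.~Franz, and M.~B. Schulz, \emph{Free boundary minimal surfaces with connected boundary and arbitrary genus}, Camb. J. Math. \textbf{10} (2022), 835--857.

\bibitem{ChenOsting}
H.~Chen and B.~Osting, \emph{A spectral zoo of genus-zero free boundary minimal surfaces with many boundary components}, arXiv:2611.31936.

\bibitem{CG}
O.~Chodosh and M.~Gianocca, \emph{Free boundary minimal surfaces of genus zero}, arXiv:2609.13054.

\bibitem{DLP}
F.~Da\,Lio and A.~Pigati, \emph{Free boundary minimal surfaces: a nonlocal approach}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 437--489.

\bibitem{EM}
N.~Ejiri and M.~Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. \textbf{1} (2008), 223--239.

\bibitem{FPZ}
A.~Folha, F.~Pacard, and T.~Zolotareva, \emph{Free boundary minimal surfaces in the unit 3-ball}, Manuscripta Math. \textbf{154} (2017), 359--409.

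\bibitem{FranzSchulz}
G.~Franz and M.~B. Schulz, \emph{Topological control for min-max free boundary minimal surfaces}, J. Eur. Math. Soc. (2026), published online.

\bibitem{FS}
A.~Fraser and R.~Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem{KL}
N.~Kapouleas and M.~M. Li, \emph{Free boundary minimal surfaces in the unit three-ball via desingularization of the critical catenoid and the equatorial disc}, J. Reine Angew. Math. \textbf{776} (2021), 201--254.

\bibitem{KKMS}
M.~Karpukhin, R.~Kusner, P.~McGrath, and D.~Stern, \emph{Embedded minimal surfaces in $\mathbb{S}^3$ and $\mathbb{B}^3$ via equivariant eigenvalue optimization}, arXiv:2402.13121.

\bibitem{KS}
M.~Karpukhin and M.~B. Schulz, \emph{Index and nullity of minimal surfaces via representation theory}, arXiv:2610.03023.

\bibitem{Lima}
V.~Lima, \emph{Bounds for the Morse index of free boundary minimal surfaces}, Asian J. Math. \textbf{26} (2022), 227--252.

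\bibitem{Platt}
D.~Platt, \emph{Non-uniqueness and symmetries for the Nirenberg problem using computer assistance}, arXiv:2603.29544.

\bibitem{PSW}
D.~Platt, M.~B. Schulz, and A.~Wood, \emph{Free boundary minimal surface in the unit ball with trivial symmetry group}, arXiv:2611.36108.

\bibitem{Code}
D.~Platt, M.~B. Schulz, and A.~Wood, companion code to \cite{PSW}, \texttt{github.com/danielplatt/certified-fbms}.

\bibitem{Tran}
H.~Tran, \emph{The Morse index of prismatic free boundary minimal surfaces in the unit ball}, arXiv:2610.02078.

\end{thebibliography}

\end{document}
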